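\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lmm}[Th]{Lemma}
\newtheorem{Hy}[Th]{Hypothesis}
\newtheorem{Defn}[Th]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\suppt}{suppt}

\title{A Short Proof that a Time Homogeneous Diffusion with\\ Drift and Killing Can Meet a Given Marginal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article gives a short proof of a theorem of Noble: given a law $\mu$ on $\R$, a time $t>0$ and
suitable drift and killing fields, there is a string for which the associated gap diffusion,
conditioned on survival, has law $\mu$ at time $t$. Drift and killing are removed together by a Doob
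transform. The remaining problem is solved from first principles, using one inequality for expected
local times and Brouwer's theorem on a cube. The argument also yields formulae for the initial point
and the survival probability, and a necessary and sufficient condition for existence.
\end{abstract}

\section{Introduction}

\subsection{Results and Method of Proof}

The data of the problem are a time $t>0$, a probability measure $\mu$ on $\R$, a drift field
$b:\R\to\R$ and a killing field $k:\R\to\R_+$. The fields act only on the support of $\mu$. Put
$\widetilde b=b\mathbf 1_{\suppt(\mu)}$, $\widehat k=k\mathbf 1_{\suppt(\mu)}$ and
\[
B(x)=\int_0^x\widetilde b(y)\,dy,\qquad K(x)=\int_0^x\widehat k(y)\,dy,\qquad
\|B\|_x=\int_{0\wedge x}^{0\vee x}|\widetilde b(y)|\,dy .
\]
The letters $B$ and $K$ also stand for the measures $dB$ and $dK$. The assumptions are those of
Noble~\cite[Hypothesis 1.1]{N2}.

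\begin{Hy}\label{hy}\leavevmode
\begin{enumerate}
\item The functions $B$ and $K$ are finite, and the measures $B$ and $K$ are absolutely continuous
with respect to $\mu$.
\item With $l_-(x)=\sup(\suppt(\mu)\cap(-\infty,x))$ and $l_+(x)=\inf(\suppt(\mu)\cap(x,\infty))$,
\[
\gamma:=\frac12\Big(1-\sup_x\lim_{\epsilon\downarrow0}
\int_{l_-(x)-\epsilon}^{l_+(x)+\epsilon}|\widetilde b(y)|\,dy\Big)>0 .
\]
\item With $c(\gamma)=\sum_{j\ge0}\frac{(1-\gamma)^j}{j+2}$ and
$F(y)=2\|B\|_y+2c(\gamma)\|B\|_y^2$, the function
\[
\Phi(x)=\int_{0\wedge x}^{0\vee x}e^{F(y)}\,dy
\]
is $\mu$-integrable.
\item $\frac{\partial K}{\partial\mu}(x)\to0$ as $x\to\pm\infty$.
\end{enumerate}
\end{Hy}

The main theorem of~\cite{N2} states that there are then a string $m$, a point $x_0$ and an
$\alpha\in(0,1]$ such that the process $X$ started at $x_0$, with generator
\begin{equation}\label{eqgen}
\frac12\frac{\partial^2}{\partial m\partial x}+\frac{\partial B}{\partial m}\nabla_m
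-\frac{\partial K}{\partial m},
\end{equation}
satisfies
\begin{equation}\label{eqgoal}
\mathbf P_{x_0}(X_t\in A)=\alpha\mu(A)\qquad\forall A\in\mathcal B(\R).
\end{equation}
This is Theorem~\ref{thmain} below.

\paragraph{Remarks on Hypothesis~\ref{hy}}
\begin{enumerate}
\item In~\cite{N2}, the term $\|B\|_y^2$ is written as a supremum of sums of squares over partitions.
The trivial partition attains that supremum, so the two versions of $F$ agree.
\item Part 2 only matters if $B$ is allowed to have atoms, as it is in some arguments of~\cite{N2}.
Atoms of $B$ and $K$ are covered at the end of Section~\ref{secmain}.
\item If $\mu$ is a point mass, an infinite atom of $m$ at that point solves the problem with
$\alpha=1$. This case is excluded from now on.
\end{enumerate}

\noindent The proof has three steps.
\begin{enumerate}
\item The equation $\frac12f''+\widetilde bf'-\widehat kf=0$ does not involve $m$. Let $h>0$ and $g$
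be independent solutions. Weighting by $h$ and taking $g/h$ as coordinate removes the drift and the
killing, for all strings at once. The target becomes a law $\nu$, and Hypothesis~\ref{hy} ensures
that $\nu$ has a finite mean.
\item Suppose that $\nu$ has finite support. The expected local times $U$ produced by a string $m$
satisfy $\int U\,dm\le t$. With this bound, Brouwer's theorem gives a string whose expected local
times are nowhere too large and are exactly right on $\suppt(m)$. Concavity forces them to be right
everywhere.
\item For general $\nu$, the same bound makes the approximating strings relatively compact, and every
limit point is a solution.
\end{enumerate}

\subsection{Background}

Without drift or killing, Cox, Hobson and Ob\l\'oj~\cite{CHO} (2011) solved the problem explicitly at
an independent exponential time. Klimmek~\cite{Kl} (2012) used $h$-transforms to describe all
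solutions of that problem. Deterministic times were treated independently by Noble~\cite{N1} (2013)
and by Ekstr\"om, Hobson, Janson and Tysk~\cite{EHJT} (2013). Both begin with a finite state space.
The proof in~\cite{N1} passes through geometric, negative binomial and Gamma times, by way of a
regularised fixed point problem. The proof in~\cite{EHJT} computes the degree of the map from strings
to laws, by induction with relative homology groups, and then obtains upper and lower bounds on the
approximating strings from separate local time estimates.

Drift and killing were added in~\cite{N2} (2015). There the drift is removed by a change of scale,
but the killing is carried through every stage of~\cite{N1}, and a further argument is needed to keep
$\alpha$ away from zero.

No existence result from these articles is used here. The present proof needs no auxiliary random
times and no degree computation, and $\alpha$ is known from the outset. It retains the scheme of
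approximation by finitely supported laws. Lemma~\ref{lmmcont} and its proof are essentially those
of~\cite[Section 3]{EHJT}. The transform in Section~\ref{seccoord} is Doob's~\cite{Doob}. The use of
potentials for embedding is familiar from Chacon and Walsh~\cite{CW}, and the truncated map in
Lemma~\ref{lmmfinite} is a standard device for complementarity problems; see Eaves~\cite{Ea}.

\subsection{Motivation}

Option prices at one maturity determine one marginal of the price process, so~\eqref{eqgoal} is a
calibration problem for time homogeneous models; see~\cite{EHJT,N2}. The conclusion of~\cite{N2} asks
how far its conditions on drift and killing are really needed. Theorem~\ref{thiff} gives the exact
condition.

\section{Definitions, Generators and Processes}\label{secdef}

Under $\PP_w$, let $W$ be a Brownian motion started at $w$. Its exit time from an open interval $I$
is $\zeta_I$. Its jointly continuous local time $L_u^y$ is normalised so that $|W_u-y|-L^y_u$ is a
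martingale. Almost surely, $L^y$ grows only when $W=y$, $L^w_u>0$ for all $u>0$, and
$L^w_\infty=\infty$. These facts, the It\^o--Tanaka and occupation times formulae, and the
Dambis--Dubins--Schwarz theorem may be found in~\cite[Chapters V and VI]{RY}.

\begin{Defn}[String and gap diffusion]
A \emph{string} on an open interval $I$ is a Radon measure $m$ on $I$, supplemented by an infinite
atom at each finite end point of $I$. Set
\[
T^m_u=\int_IL^y_u\,m(dy)\quad(u<\zeta_I),\qquad
\tau^m_r=\inf\{u<\zeta_I:T^m_u>r\}\wedge\zeta_I,\qquad \tau^m=\tau^m_t .
\]
The process $(W_{\tau^m_r})_{r\ge0}$ is the \emph{gap diffusion} with generator
$\frac12\frac{\partial^2}{\partial m\partial x}$.
\end{Defn}

Letting $u\uparrow\tau^m$ gives the inequality on which the proof rests:
\begin{equation}\label{eqbudget}
\int_I\E_w\big[L^y_{\tau^m}\big]\,m(dy)\le t .
\end{equation}

One classical fact about gap diffusions is quoted: they have transition densities with respect to the
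string (see~\cite[Section 4.11]{IM}, and~\cite{KW,To} for strings with gaps). Thus, for Borel
$A\subset I$,
\begin{equation}\label{eqac}
m(A)=0\quad\Longrightarrow\quad\PP_w(\tau^m<\infty,\ W_{\tau^m}\in A)=0 .
\end{equation}
This serves only to show that the derivatives $\frac{\partial B}{\partial m}$ and
$\frac{\partial K}{\partial m}$ in~\eqref{eqgen} exist.

The drift enters through the scale function. Let
\[
\sigma=e^{-2B},\qquad s(x)=\int_0^x\sigma(y)\,dy,\qquad J=s(\R).
\]
Until the proof of Theorem~\ref{thmain}, the arguments require only that $K$ be a Radon measure and
that $\sigma$ be a positive Borel function with $\sigma(0)=1$ and $\ln\sigma$ locally bounded. For a
measure $\lambda$, write $\lambda^s$ for the image of $\sigma^{-1}\lambda$ under $s$.

\begin{Defn}[Process with drift and killing]\label{defX}
Let $m$ be a string on $I$, so that $m^s$ is a string on $s(I)$. Let $x\in\overline I$ and
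$W_0=s(x)$. For $u<\zeta_J$ put
\[
Z_u=s^{-1}(W_u),\qquad D_u=\exp\Big\{-\int_JL^y_u\,K^s(dy)\Big\}.
\]
Kill $Z$ so that, given $W$, it survives to time $u$ with probability $D_u$. If it survives until
$\zeta_J$, it is said to \emph{explode} and is also sent to the cemetery. Then $X_r$ is the state of
the killed process at time $\tau^{m^s}_r$, and $\mathbf P_x$ is the law of $X$.
\end{Defn}

Functions are taken to vanish at the cemetery. Hence, with $\tau=\tau^{m^s}$,
\begin{equation}\label{eqlaw}
\mathbf E_x[\phi(X_t)]=\E_{s(x)}\big[D_\tau\,\phi(Z_\tau);\ \tau<\zeta_J\big].
\end{equation}
If $f$ is a difference of convex functions on $J$, the It\^o--Tanaka formula gives, for $u<\zeta_J$,
\begin{equation}\label{eqito}
D_uf(W_u)=f(W_0)+\int_0^uD_vf'(W_v)\,dW_v
+\int_J\Big(\int_0^uD_v\,dL^y_v\Big)\big(\tfrac12f''-fK^s\big)(dy).
\end{equation}

\paragraph{Note}
Definition~\ref{defX} is the usual construction by scale, time change and killing, which is also how
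the process is obtained in~\cite[Sections 6 and 10]{N2}. To identify its generator $\mathcal L$,
apply~\eqref{eqito} to $f\circ s^{-1}$ and change time. This shows that
$f(X_r)-\int_0^r\mathcal Lf(X_v)\,dv$ is a local martingale, until an end of $I$ is reached, whenever
\begin{equation}\label{eqdiv}
(\mathcal Lf)\,dm=\frac\sigma2\,d\Big(\frac{f'}\sigma\Big)-f\,dK\qquad\text{on }I.
\end{equation}
For $\sigma=e^{-2B}$, the right hand side is $\frac12df'+f'\,dB-f\,dK$. The quantity $\nabla_mf(x)$
of~\cite{N2} is the difference quotient of $f$ between the neighbours of $x$ in $\suppt(m)$, or the
symmetric derivative if $x$ borders no gap. It equals $f'(x)$ at all but countably many points of
$\suppt(m)$. So $\mathcal L$ is the operator~\eqref{eqgen} as soon as $B,K\ll m$. At an infinite atom
of $m$ the operator vanishes, and $X$ stays there, alive.

\section{Coordinate Change to Deal with Both Drift and Killing}\label{seccoord}

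\begin{Lmm}\label{lmmhg}
There are continuous functions $h\ge1$ and $g$ on $\R$ with the following properties.
\begin{enumerate}
\item $H=h\circ s^{-1}$ and $G=g\circ s^{-1}$ solve $\frac12f''=fK^s$ on $J$, and $(G/H)'=H^{-2}$. In
particular,
\[ S:=g/h \]
is an increasing homeomorphism of $\R$ onto an open interval.
\item Let $V\ge1$ be a locally bounded Borel function such that
\begin{equation}\label{eqV}
|s(x)-s(z)|\le\sigma(z)V(x)\qquad\text{whenever }\ 0\wedge x\le z\le0\vee x .
\end{equation}
Then $h$ and $|g|$ are at most $V\exp\{2\int V\,dK\}$.
\end{enumerate}
\end{Lmm}

\paragraph{Proof}
Write $E_x=(0,x)$ for $x>0$ and $E_x=(x,0]$ for $x\le0$, and set
\[
\mathcal Rf(x)=2\int_{E_x}\frac{|s(x)-s(z)|}{\sigma(z)}f(z)\,K(dz),\qquad
h=\sum_{n\ge0}\mathcal R^n1,\qquad g=\sum_{n\ge0}\mathcal R^ns .
\]
Take any $V$ as in part 2; one exists because $\ln\sigma$ is locally bounded. Since $\mathcal R^n$ is
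an integral over strictly monotone $n$-tuples in $E_x$,
\[
\mathcal R^nV(x)\le\frac{V(x)}{n!}\Big(2\int_{E_x}V\,dK\Big)^n .
\]
As $1\le V$ and $|s|\le V$, both series converge locally uniformly and obey the bound in part 2.
Clearly $h\ge1$, $h=1+\mathcal Rh$ and $g=s+\mathcal Rg$.

The function $(\mathcal Rf)\circ s^{-1}$ has second derivative $2(f\circ s^{-1})K^s$, and it vanishes
at $0$ together with its right derivative. So $H$ and $G$ solve the stated equation. Their Wronskian
$HG'-GH'$, formed with right derivatives, is therefore constant, and it equals $1$ at $0$. \qed

\bigskip
For a string $m$ on $I$, let $\widehat m$ be the string on $S(I)$ which is the image of
$h^2\sigma^{-1}m$ under $S$. Every string on $S(I)$ arises in this way from exactly one string on $I$.

\begin{Lmm}\label{lmmdoob}
Let $x\in I$ and $\widehat\tau=\tau^{\widehat m}$. For every Borel function $\phi\ge0$,
\begin{equation}\label{eqdoob}
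\mathbf E_x\big[h(X_t)\,\phi(S(X_t))\big]
=h(x)\,\E_{S(x)}\big[\phi(W_{\widehat\tau});\ \widehat\tau<\zeta_{S(\R)}\big].
\end{equation}
If $\PP_{S(x)}(\widehat\tau<\zeta_{S(\R)})=1$, then almost surely $X$ does not explode by time $t$.
\end{Lmm}

\paragraph{Proof}
Fix $a>|x|$ and let $\eta$ be the exit time of $Z$ from $(-a,a)$. By~\eqref{eqito}, the processes
$Dh(Z)$ and $Dg(Z)$, stopped at $\eta$, are bounded martingales. Their ratio $S(Z_{u\wedge\eta})$ is
therefore a martingale under the equivalent probability measure
\[
d\Q=h(x)^{-1}D_\eta h(Z_\eta)\,d\PP_{s(x)} .
\]
Since $S(Z)=(G/H)(W)$, its quadratic variation is $C_u=\int_0^uH(W_v)^{-4}dv$ for $u\le\eta$. By the
Dambis--Dubins--Schwarz theorem, $S(Z_u)=\widehat W_{C_u}$ for $u\le\eta$, where $\widehat W$ is a
$\Q$-Brownian motion started at $S(x)$, defined on an extension of the probability space.

Let $\widehat L$ be the local time of $\widehat W$. The occupation times formula, the identity
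$(G/H)'=H^{-2}$ and continuity in $z$ give
\[
\widehat L^{S(z)}_{C_u}=h(z)^{-2}L^{s(z)}_u\qquad(z\in\R,\ u\le\eta).
\]
By the definition of $\widehat m$, the clock $T^{\widehat m}$ of $\widehat W$ at time $C_u$ thus equals
the clock $T^{m^s}$ of $W$ at time $u$, for $u<\eta\wedge\zeta_{s(I)}$. Let $\tau=\tau^{m^s}$, and form
$\widehat\tau$ and $\widehat\eta=\zeta_{S((-a,a))}$ from $\widehat W$. As $C$ is continuous and strictly
increasing, $C_\eta=\widehat\eta$ and $C_{\tau\wedge\eta}=\widehat\tau\wedge\widehat\eta$. Optional
stopping now gives
\[
\E_{s(x)}\big[D_\tau h(Z_\tau)\phi(S(Z_\tau));\ \tau<\eta\big]
=h(x)\,\E^{\Q}\big[\phi(\widehat W_{\widehat\tau});\ \widehat\tau<\widehat\eta\big].
\]
The right hand side depends only on the law of $\widehat W$, which is $\PP_{S(x)}$. Letting
$a\to\infty$ and using~\eqref{eqlaw} proves~\eqref{eqdoob}. Finally, since $h\ge1$, the probability of
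explosion by time $t$ is at most
\[
\E_{s(x)}[D_\eta;\ \eta\le\tau]\le h(x)\,\Q(\widehat\eta\le\widehat\tau)
\ \xrightarrow{\,a\to\infty\,}\ h(x)\,\PP_{S(x)}(\zeta_{S(\R)}\le\widehat\tau),
\]
which gives the last assertion. \qed

\section{Results}

For a probability measure $\nu$, let $I_\nu=(\inf\suppt(\nu),\sup\suppt(\nu))$. The first theorem is
the case without drift or killing. It is due to~\cite{EHJT,N1} and receives a new proof in
Section~\ref{secfree}.

\begin{Th}\label{thfree}
Let $\nu$ be a probability measure on $\R$, not a point mass, with finite mean $w$. There is a string
$m$ on $I_\nu$, with $\suppt(m)=\suppt(\nu)$, such that under $\PP_w$ the time $\tau^m$ is almost
surely finite and $W_{\tau^m}$ has law $\nu$.
\end{Th}

The second theorem determines which laws can be met in the presence of drift and killing.

\begin{Th}\label{thiff}
Let $h$, $g$ and $S$ be as in Lemma~\ref{lmmhg}. A string $m$, a point $x_0$ and an $\alpha\in(0,1]$
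satisfying~\eqref{eqgoal} exist if and only if
\begin{equation}\label{eqcrit}
\int(h+|g|)\,d\mu<\infty .
\end{equation}
In that case one may take
\begin{equation}\label{eqx0}
x_0=S^{-1}\left(\frac{\int g\,d\mu}{\int h\,d\mu}\right),\qquad
\alpha=\frac{h(x_0)}{\int h\,d\mu},
\end{equation}
and choose $m$ so that $\suppt(m)=\suppt(\mu)$, $\mu\ll m$ and $X$ does not explode by time $t$.
\end{Th}

The third is the main theorem of~\cite{N2} (Theorem 5.4 there).

\begin{Th}\label{thmain}
Let $(\mu,b,k)$ satisfy Hypothesis~\ref{hy} and let $t>0$. There are a string $m$ with $B,K\ll m$, a
point $x_0\in\R$ and an $\alpha\in(0,1]$ such that the process $X$ with generator~\eqref{eqgen}
satisfies
\[
\mathbf P_{x_0}(X_t\le x)=\alpha\mu((-\infty,x])\qquad\forall x\in\R .
\]
It is killed by time $t$ with probability $1-\alpha$.
\end{Th}

The point $x_0$ may lie in a gap $(x_{0-},x_{0+})$ of $\suppt(\mu)$. Neither $m$ nor $K$ charges the
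gap, so the strong Markov property gives
$\mathbf P_{x_0}=\beta\mathbf P_{x_{0+}}+(1-\beta)\mathbf P_{x_{0-}}$, where
$\beta=\frac{s(x_0)-s(x_{0-})}{s(x_{0+})-s(x_{0-})}$. This is the meaning given to the initial
condition in~\cite{N2}.

\section{Proof in the Absence of Drift and Killing}\label{secfree}

Throughout this section $W_0=w$. For a law $\nu$ with mean $w$, define the potential
\[
U_\nu(y)=\int|z-y|\,\nu(dz)-|w-y| .
\]
It equals $2\int(z-y)^+\nu(dz)$ for $y\ge w$ and $2\int(y-z)^+\nu(dz)$ for $y\le w$. So $U_\nu$ is
continuous, positive on $I_\nu$ and zero elsewhere. It determines $\nu$, because
$U_\nu''=2(\nu-\delta_w)$. If a stopping time $\rho$ is at most the exit time from a bounded interval,
then by optional stopping the law $\nu$ of $W_\rho$ has mean $w$ and
\begin{equation}\label{eqtanaka}
U_\nu(y)=\E_w[L^y_\rho].
\end{equation}

\subsection{Continuity in the String}

\begin{Lmm}\label{lmmcont}
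Let $m$ be a string on $I\ni w$. Almost surely, $W_{\tau^m}\in\suppt(m)$ on $\{\tau^m<\infty\}$. If
$m_N$ are strings on $I$ and $m_N\to m$ vaguely on $I$, then $\tau^{m_N}\to\tau^m$ almost surely in
$[0,\infty]$.
\end{Lmm}

\paragraph{Proof}
Let $\rho=\inf\{u<\zeta_I:T^m_u\ge t\}\wedge\zeta_I$. For $u<\zeta_I$, the function $y\mapsto L^y_u$
is continuous with compact support in $I$, so $T^{m_N}_u\to T^m_u$. Hence
\[
\rho\le\liminf_N\tau^{m_N}\le\limsup_N\tau^{m_N}\le\tau^m .
\]
On $\{\rho=\zeta_I\}$ both assertions follow, since finite end points of $I$ belong to $\suppt(m)$.

On $\{\rho<\zeta_I\}$, continuity of $T^m$ gives $\rho>0$ and $T^m_u<t=T^m_\rho$ for $u<\rho$. The
clock stands still while $W$ is off $\suppt(m)$, so $W_\rho\in\suppt(m)$. By the strong Markov
property, almost surely for every $\epsilon>0$, the continuous function
$y\mapsto L^y_{\rho+\epsilon}-L^y_\rho$ is positive at $W_\rho$. It is then positive on a
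neighbourhood of $W_\rho$, which has positive $m$-measure. So $T^m_{\rho+\epsilon}>t$ for all small
$\epsilon>0$, and $\tau^m=\rho$. \qed

\subsection{Finite State Space}

\begin{Lmm}\label{lmmfinite}
Let $\nu$ have mean $w$ and support $\{y_0<\dots<y_{M+1}\}$, where $M\ge0$. There is a string
$m=\sum_{i=1}^Ma_i\delta_{y_i}$ on $I_\nu$ such that $W_{\tau^m}$ has law $\nu$ and
$\int_{I_\nu}U_\nu\,dm\le t$.
\end{Lmm}

\paragraph{Proof}
For $a\in\R_+^M$, let $\nu_a$ be the law of $W_{\tau^m}$ for the string $m=\sum_ia_i\delta_{y_i}$ on
$I_\nu$, and let $\Delta_a=U_{\nu_a}-U_\nu$. By Lemma~\ref{lmmcont} and bounded convergence,
$\Delta_a(y)$ is continuous in $a$. By~\eqref{eqbudget} and~\eqref{eqtanaka},
\begin{equation}\label{eqsum}
\sum_{i=1}^Ma_iU_{\nu_a}(y_i)\le t .
\end{equation}
Choose $\Lambda$ with $\Lambda U_\nu(y_i)>t$ for $1\le i\le M$. By Brouwer's theorem, the continuous
map
\[
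a\longmapsto\Big(\big(a_i+\Delta_a(y_i)\big)^+\wedge\Lambda\Big)_{i=1}^M
\]
of $[0,\Lambda]^M$ into itself has a fixed point $a$. If $a_i=\Lambda$, then $\Delta_a(y_i)\ge0$ and so
$a_iU_{\nu_a}(y_i)>t$, contrary to~\eqref{eqsum}. Thus $a_i=(a_i+\Delta_a(y_i))^+$ for every $i$; that
is,
\begin{equation}\label{eqcomp}
\Delta_a(y_i)\le0,\qquad\text{with equality if }a_i>0 .
\end{equation}

By Lemma~\ref{lmmcont}, $\nu_a$ is carried by $\suppt(m)=\{y_0,y_{M+1}\}\cup\{y_i:a_i>0\}$. The
function $\Delta_a$ vanishes on this set and outside $I_\nu$, and $\Delta_a''=2(\nu_a-\nu)$. Between
consecutive points of $\suppt(m)$ it is therefore concave with zero boundary values, so
$\Delta_a\ge0$. It is also affine between consecutive $y_i$, so~\eqref{eqcomp} gives $\Delta_a\le0$.
Hence $\nu_a=\nu$, and~\eqref{eqsum} is the required bound. \qed

\subsection{Proof of Theorem~\ref{thfree}}

Let $\xi$ have law $\nu$. Let $\xi_N$ be its conditional expectation given the events
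$\{\xi\le j2^{-N}\}$, $j\in\mathbb Z$, $|j|\le N2^N$. The law $\nu_N$ of $\xi_N$ has finite support and
mean $w$, and the martingale $(\xi_N)$ converges to $\xi$ in $L^1$. So $U_{\nu_N}$ increases to
$U_\nu$, uniformly, and the intervals $I_N=I_{\nu_N}$ increase to $I=I_\nu$. In particular
$\zeta_{I_N}\uparrow\zeta_I$, and $\nu_N$ is not a point mass for large $N$.

Take the string which Lemma~\ref{lmmfinite} provides for $\nu_N$, discard its two infinite atoms, and
regard the result as a string $m_N$ on $I$. The lemma says that
\[
W_{\rho_N}\text{ has law }\nu_N,\quad\text{where }\rho_N=\tau^{m_N}\wedge\zeta_{I_N},
\qquad\text{and}\qquad\int_IU_{\nu_N}\,dm_N\le t .
\]
Consequently $\limsup_Nm_N(A)\le t/\min_AU_\nu<\infty$ for every compact $A\subset I$. Pass to a
subsequence along which $m_N$ converges vaguely on $I$ to a Radon measure $m$. By
Lemma~\ref{lmmcont}, $\rho_N\to\tau^m$ almost surely. By Fatou's lemma and~\eqref{eqtanaka},
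\[
\E_w[L^w_{\tau^m}]\le\lim_NU_{\nu_N}(w)=U_\nu(w)<\infty .
\]
Since $L^w_\infty=\infty$, the time $\tau^m$ is almost surely finite. So $W_{\rho_N}\to W_{\tau^m}$
almost surely, and $W_{\tau^m}$ has law $\nu$.

Lemma~\ref{lmmcont} now gives $\suppt(\nu)\subset\suppt(m)$. The reverse inclusion holds because every
atom of $\nu_N$ in $(-N,N)$ lies within $2^{-N}$ of $\suppt(\nu)$. \qed

\section{Proofs of Theorems~\ref{thiff} and~\ref{thmain}}\label{secmain}

\paragraph{Proof of Theorem~\ref{thiff}, sufficiency}
Assume~\eqref{eqcrit}. Let $\nu$ be the image under $S$ of the probability measure
$h\mu/\int h\,d\mu$. It has the finite mean $w=\int g\,d\mu/\int h\,d\mu$, which lies in
$I_\nu=S(I_\mu)$. So~\eqref{eqx0} defines a point $x_0\in I_\mu$.

Let $m$ be the string on $I_\mu$ for which $\widehat m$ is the string that Theorem~\ref{thfree}
provides for $\nu$. Under $\PP_w$, the time $\widehat\tau=\tau^{\widehat m}\le\zeta_{S(\R)}$ is finite
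and $W_{\widehat\tau}$ has law $\nu$. As $\nu$ is carried by the open interval $S(\R)$, it follows that
$\widehat\tau<\zeta_{S(\R)}$ almost surely. By Lemma~\ref{lmmdoob}, there is no explosion by time $t$
and, taking $\phi=(\mathbf 1_A/h)\circ S^{-1}$,
\[
\mathbf P_{x_0}(X_t\in A)=h(x_0)\int\phi\,d\nu=\frac{h(x_0)}{\int h\,d\mu}\,\mu(A).
\]
This is~\eqref{eqgoal}. Clearly $\alpha>0$, and $A=\R$ shows that $\alpha\le1$. Finally,
$\suppt(\widehat m)=\suppt(\nu)$, and $\nu\ll\widehat m$ by~\eqref{eqac}. Both properties pass to $m$
and $\mu$ on $I_\mu$, and the infinite atoms take care of the end points. \qed

\paragraph{Proof of Theorem~\ref{thmain}}
For $z$ between $0$ and $y$, $\sigma(y)/\sigma(z)\le e^{2\|B\|_y}$. So, with $C=1$,
\begin{equation}\label{eqsigma}
\sigma(y)\le Ce^{F(y)}\sigma(z)\qquad\text{whenever }\ 0\wedge y\le z\le0\vee y .
\end{equation}
Integrating over $y$ between $z$ and $x$ shows that $V=1+C\Phi$ satisfies~\eqref{eqV}. By Part 3 of
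Hypothesis~\ref{hy}, $\int V\,d\mu<\infty$. By Parts 1 and 4, the measure $K$ is finite on compact
sets and is dominated by $\mu$ outside some compact set, so $\int V\,dK<\infty$ as well.
Lemma~\ref{lmmhg} therefore bounds $h+|g|$ by a constant multiple of $V$, and~\eqref{eqcrit} holds.

The string just constructed satisfies~\eqref{eqgoal} and $B,K\ll\mu\ll m$. By the Note in
Section~\ref{secdef}, $X$ has generator~\eqref{eqgen}. As there is no explosion by time $t$, the
missing mass $1-\alpha$ is due to killing. \qed

\paragraph{Note on atoms}
The proof also applies when $K$ is a Radon measure and $B$ is a function of locally bounded
variation, with $\|B\|_y$ its variation on the closed interval between $0$ and $y$. Atoms of $K$ have
been allowed throughout.

At an atom $x\in I_\mu$ of $B$, of size $q$, one has
$\nabla_mf(x)=\theta f'(x+)+(1-\theta)f'(x-)$, where $\theta\in[0,1]$ is determined by the gaps of
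$\suppt(m)=\suppt(\mu)$ adjoining $x$. (At an end point of $I_\mu$ any $\theta$ will do.) In the
normalisation of~\cite[Section 3 and the proof of Lemma 6.2]{N2}, the drift adds
$\frac q2\nabla_mf(x)$ to the mass $\frac12(f'(x+)-f'(x-))$ of the second order term. This is again of
the form~\eqref{eqdiv}, if $d\ln\sigma=-2\,dB$ off the atoms and, at each atom,
\[
\sigma(x)=(1+\theta q)\,\sigma(x+)=\big(1-(1-\theta)q\big)\,\sigma(x-).
\]
Part 2 of Hypothesis~\ref{hy} gives $|q|\le1-2\gamma$, so the variation of $\ln\sigma$ at $x$ is at
most $|q|/(2\gamma)$. Since $\gamma\le\frac12\le c(\gamma)$, it follows for $z$ between $0$ and $y$
that
\[
\Big|\ln\frac{\sigma(y)}{\sigma(z)}\Big|\le\frac{\|B\|_y}{\gamma}
\le\|B\|_y^2+\frac1{4\gamma^2}\le F(y)+\frac1{4\gamma^2}.
\]
Thus~\eqref{eqsigma} holds with $C=e^{1/(4\gamma^2)}$, and the rest of the proof is unchanged.

\paragraph{Proof of Theorem~\ref{thiff}, necessity}
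This part is not needed for Theorem~\ref{thmain}. Suppose that~\eqref{eqgoal} holds for a string $m$
on some interval $I$. Then $x_0\in I$, as $\mu$ is not a point mass. Put $w=S(x_0)$ and
$\widehat\tau=\tau^{\widehat m}$.

There is a $y$ with $\E_w[L^y_{\widehat\tau}]<\infty$. If $m(I)>0$, this follows
from~\eqref{eqbudget}. Otherwise $\widehat\tau=\zeta_{S(I)}$, which by~\eqref{eqdoob} is finite with
positive probability, and $y$ may be taken to be a finite end point of $S(I)$. Now~\eqref{eqdoob} and
Fatou's lemma give
\[
\frac{\alpha}{h(x_0)}\int h\,(1+|S-y|)\,d\mu
\le1+\liminf_{u\to\infty}\E_w|W_{\widehat\tau\wedge u}-y|
=1+|w-y|+\E_w[L^y_{\widehat\tau}]<\infty ,
\]
which implies~\eqref{eqcrit}. \qed

\section{Conclusion and Further Study}

The problem with drift and killing is equivalent to the problem without them, and it is solvable
exactly when the solutions of $\frac12f''+\widetilde bf'-\widehat kf=0$ are $\mu$-integrable. For
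example, let $b=0$, let $k\equiv\frac12$ and let $\mu$ have a positive density. Then $h=\cosh$ and
$g=\sinh$, so the condition is $\int e^{|x|}\mu(dx)<\infty$. A Gaussian law can be met, although it
violates Part 4 of Hypothesis~\ref{hy}. The law $\frac12e^{-|x|}dx$ satisfies Parts 1 to 3 and cannot
be met. So Part 4 is not necessary, but it cannot simply be deleted.

Brouwer's theorem gives no information about uniqueness. Whether the string is determined by $\mu$ and
$t$, once $x_0$ and $\alpha$ are fixed by~\eqref{eqx0}, is not decided here.

\end{document}
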